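\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage[authoryear, round]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\argmin}{\operatorname{argmin}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\bh}{\hat{\beta}}
\newcommand{\TX}{\widetilde{X}}
\newcommand{\TK}{\widetilde{K}}

\begin{document}
\title[Estimation without tuning parameters: a short proof]{A short proof of the risk bounds for estimation without tuning parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Chatterjee's risk bound for tuning-free estimation of a Gaussian mean under an arbitrary norm. It uses a pointwise inequality in place of a comparison of Euclidean projections, needs no concentration inequality beyond the Poincar\'e inequality, and gives smaller constants. The bounds for high dimensional regression and matrix estimation follow.
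\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Abstract theory}\label{general}
Let $Y\sim N_n(\mu,\sigma^2I_n)$, with both $\mu\in\rr^n$ and $\sigma>0$ unknown, and let $K$ be a norm on $\rr^n$. We want to recover $\mu$, with small error in the Euclidean norm $\|\cdot\|$, whenever $K(\mu)$ is small. If $K(\mu)$ were known, we could project $Y$ on to the $K$-ball of that radius. Such constrained least squares estimators are well understood; see \cite{bg11} and \cite{chatterjee14}.

\cite{chatterjee15} found a method that requires neither $K(\mu)$ nor $\sigma$. It estimates $\sigma$ by comparing a norm of $Y$ with the same norm of simulated noise, and then minimizes $K$ over a Euclidean ball around $Y$. The analysis identifies this minimizer as the projection of $Y$ on to a $K$-ball of random radius, and compares it with the projection on to the ball of radius $K(\mu)$. \cite{cg21} adapted the method to total variation denoising, by the same comparison of projections. I do not know of another proof.

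This note proves Chatterjee's main result, Theorem \ref{genthm} below, by a shorter route. The estimators and the division of the problem into two halves are his, and each theorem here carries the number of its counterpart in his paper.

Write $K^\circ(x):=\sup\{x\cdot y: K(y)\le 1\}$ for the dual norm, and $\|U\|_k:=(\ee|U|^k)^{1/k}$ for a random variable $U$. Throughout, $Z\sim N_n(0,I_n)$ lives on the same probability space as $Y$, and no independence is assumed. The symbol $\argmin$ stands for any measurable choice of minimizer. The first half of the problem is to pass from an estimate of $\sigma$ to an estimate of $\mu$.

\begin{thm}\label{hsthm}
For an arbitrary random variable $\hs$, put
\begin{equation}\label{mudef}
\hmu:=\argmin\{K(\nu):\nu\in\rr^n,\ \|Y-\nu\|^2\le n\hs^2\}\,.
\end{equation}
Then
\[
\frac{\ee\|\hmu-\mu\|^2}{n\sigma^2}\le \frac{4K(\mu)\,\ee K^\circ(Z)}{n\sigma}+\sqrt{\frac2n}+\frac{\ee|\hs^2-\sigma^2|}{\sigma^2}\,.
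\]
\end{thm}

In \cite{chatterjee15} the three coefficients are $16$, $2$ and $2$ rather than $4$, $1$ and $1$. The idea of the new proof is to compare $\hmu$ directly with $\mu$, according to which has the larger norm. If $K(\hmu)\le K(\mu)$, it is enough to expand a square, as in the usual ``basic inequality'' for the Lasso \cite[Chapter~6]{bg11}. If $K(\hmu)>K(\mu)$, then the segment from $\mu$ to $\hmu$ stays outside the constraint ball until its last point, which gives at once
\[
\|\hmu-\mu\|^2\le \|Y-\mu\|^2-n\hs^2\,.
\]
This second case uses the same fact of Euclidean geometry as Chatterjee's obtuse angle argument, but applies it to $\mu$ itself. As a result there is no auxiliary estimator to analyze. Nor is there any need to show that $\hmu$ is a projection, to show that the constraint is active, or to treat $\hmu=0$ separately.

The second half of the problem is to estimate $\sigma$.

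\begin{thm}\label{shthm}
Let $n\ge5$ and $\hs:=K(Y)/K(Z)$. Put $m_k:=\|K^\circ(Z)\|_k$ and $a:=\sup\{\|v\|:K^\circ(v)\le1\}$. Then, for every $\sigma\ge 0$,
\[
\|\hs-\sigma\|_2\le \frac{K(\mu)m_2}{n-2}+\frac{3\sigma a m_4}{n-4}\,.
\]
\end{thm}

As in the original argument, one needs negative moments of $K(Z)$ and the fourth moment of its fluctuations. Here the first come from a scaling identity and the second from the Poincar\'e inequality. These replace a computation with gamma functions and the integration of the Gaussian concentration inequality. The two halves combine to give the main result.

\begin{thm}\label{genthm}
Let $n\ge5$, and let $K$ and $\TK$ be norms on $\rr^n$. Put $\hs:=\TK(Y)/\TK(Z)$ and define $\hmu$ by \eqref{mudef}. With $m_k:=\|\TK^\circ(Z)\|_k$ and $a:=\sup\{\|v\|:\TK^\circ(v)\le1\}$, set
\begin{equation}\label{tudef}
t:=\frac{\TK(\mu)m_2}{(n-2)\sigma}\,,\qquad u:=\frac{am_4}{n-4}\,,\qquad \delta:=t+3u\,.
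\end{equation}
Then
\[
\frac{\ee\|\hmu-\mu\|^2}{n\sigma^2}\le \frac{4K(\mu)\,\ee K^\circ(Z)}{n\sigma}+\sqrt{\frac2n}+2\delta+\delta^2\,.
\]
\end{thm}

In this notation, the bound in Theorem 1.3 of \cite{chatterjee15} is
\[
\frac{16K(\mu)\,\ee K^\circ(Z)}{n\sigma}+2\sqrt{\frac2n}+4t+28u+2t^2+64\sqrt2\,u^2\,.
\]
Since $2\delta+\delta^2\le 2t+6u+2t^2+18u^2$, Theorem \ref{genthm} implies it term by term. The complete proof occupies Sections \ref{pf1} and \ref{pf2}.

One constant deserves a comment. Theorem 1.2 of \cite{chatterjee15} is stated as
\begin{equation}\label{printed}
\ee(\hs-\sigma)^2\le \frac{K(\mu)^2m_2^2}{(n-2)^2}+\frac{32\sqrt2\,\sigma^2a^2m_4^2}{(n-4)^2}\,,
\end{equation}
but the computation given there yields an extra factor of $2$ in the first term. Squaring Theorem \ref{shthm} also gives that factor, with $18$ in place of $32\sqrt2$. Inequality \eqref{printed} is nevertheless true as stated. This is shown in Section \ref{pf5}, on which nothing else depends.

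\section{Application to high dimensional regression}\label{regsec}
Now let $Y=X\beta_0+\ve$, where $X$ is a known nonzero $n\times p$ matrix, $\beta_0\in\rr^p$, and $\ve\sim N_n(0,\sigma^2I_n)$. Write $|\cdot|_1$ and $|\cdot|_\infty$ for the $\ell^1$ and $\ell^\infty$ norms.

Minimizing $|\beta|_1$ subject to a bound on the residual is a form of the basis pursuit of \cite{cds98}. Its behavior when the bound is set below the noise level was studied by \cite{woj10} and \cite{ba18}, who estimate the error in $\beta_0$ under restricted isometry or null space conditions and quotient conditions on $X$. Prediction bounds that hold for every design are known for many penalized estimators, including the square-root Lasso of \cite{bcw11}; see \cite{lyg19}. The estimator of \cite{chatterjee15} is computed as follows.

\vskip.15in
\hrule
\begin{enumerate}[\indent Step 1:]
\item Take $\gamma$ such that the longest column of $X$ has length $\sqrt n\gamma$, and form $\TX:=[X\ \ \sqrt n\gamma I_n]$.
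\item Put $\hs:=\TK(Y)/\TK(Z)$, where $\TK(x):=\min\{|\beta|_1:\TX\beta=x\}$.
\item With $P$ the orthogonal projection on to the range of $X$ and $k$ its rank, put $\bh:=\argmin\{|\beta|_1:\|PY-X\beta\|^2\le k\hs^2\}$.
\end{enumerate}
\hrule
\vskip.15in

\begin{thm}\label{regthm}
Let $n\ge8$, and set
\[
\lambda:=\sqrt{\frac{\log(p+n)}{n}}\,,\qquad r:=\frac{|\beta_0|_1\gamma\lambda}{\sigma}\,.
\]
There is a universal constant $C$ for which
\[
\frac{\ee\|X\bh-X\beta_0\|^2}{n\sigma^2}\le C(r+r^2+\lambda+\lambda^2)\,,\qquad
\ee\Bigl(\frac{\hs}{\sigma}-1\Bigr)^2\le C(r^2+\lambda^2)\,.
\]
\end{thm}

The original proof transfers the $\ell^1$ norm to the range of $X$, and changes coordinates when $k<n$. Both steps can be skipped, because the pointwise inequality behind Theorem \ref{hsthm} holds for any design matrix. Minimax lower bounds for this problem are due to \cite{rwy11}.

\section{Application to matrix estimation}\label{matsec}
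Finally, let $Y$ be obtained from an unknown $l\times m$ matrix $M$ by adding independent $N(0,\sigma^2)$ errors to its entries. Denote the nuclear, Hilbert--Schmidt and operator norms by $\|\cdot\|_*$, $\|\cdot\|_{\mathrm{HS}}$ and $\|\cdot\|_{\mathrm{op}}$. With $Z$ a standard Gaussian $l\times m$ matrix, Chatterjee's estimators are $\hs:=\|Y\|_*/\|Z\|_*$ and
\[
\hat M:=\argmin\{\|A\|_*:\|Y-A\|_{\mathrm{HS}}^2\le lm\hs^2\}\,.
\]

\begin{thm}\label{matthm}
Let $lm\ge5$ and $s:=\|M\|_*(\sqrt l+\sqrt m)/(lm\sigma)$. There is a universal constant $C$ for which
\[
\frac{\ee\|\hat M-M\|_{\mathrm{HS}}^2}{lm\sigma^2}\le C\Bigl(s+s^2+\frac1{\sqrt{lm}}\Bigr)\,,\qquad
\ee\Bigl(\frac{\hs}{\sigma}-1\Bigr)^2\le C\Bigl(s^2+\frac1{lm}\Bigr)\,.
\]
\end{thm}

The condition $lm\ge5$ is implicit in \cite{chatterjee15}, where the result is also derived from Theorems 1.2 and 1.3. The accompanying lower bound, Theorem 3.2 of that paper, is a separate matter and is not revisited here.

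\section{Proofs}\label{proofs}

\subsection{Proof of Theorem \ref{hsthm}}\label{pf1}
The following lemma is deterministic.

\begin{lmm}\label{key}
Let $X$ be an $n\times p$ matrix, $K$ a norm on $\rr^p$, and $y=X\beta_0+e$. If $\bh$ minimizes $K$ over $\{\beta:\|y-X\beta\|\le\rho\}$, then
\[
\|X\bh-X\beta_0\|^2\le 4K(\beta_0)K^\circ(X^Te)+\bigl|\rho^2-\|e\|^2\bigr|\,.
\]
\end{lmm}

\begin{proof}
Put $h:=X(\bh-\beta_0)$, so that $\|e-h\|\le\rho$. If $K(\bh)\le K(\beta_0)$, then $K(\bh-\beta_0)\le 2K(\beta_0)$, and
\[
\|h\|^2=\|e-h\|^2-\|e\|^2+2X^Te\cdot(\bh-\beta_0)\le\rho^2-\|e\|^2+4K(\beta_0)K^\circ(X^Te)\,.
\]
If $K(\bh)>K(\beta_0)$, then for $0<\theta<1$ the point $(1-\theta)\beta_0+\theta\bh$ has smaller norm than $\bh$, so it violates the constraint:
\[
\rho^2<\|e-\theta h\|^2=(1-\theta)\|e\|^2+\theta\|e-h\|^2-\theta(1-\theta)\|h\|^2\,.
\]
Bounding $\|e-h\|$ by $\rho$ and dividing by $1-\theta$ gives $\theta\|h\|^2<\|e\|^2-\rho^2$. Let $\theta\to1$.
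\end{proof}

\begin{proof}[Proof of Theorem \ref{hsthm}]
Lemma \ref{key} with $X=I_n$, $e=Y-\mu$ and $\rho^2=n\hs^2$ gives
\[
\|\hmu-\mu\|^2\le 4K(\mu)K^\circ(e)+\bigl|\|e\|^2-n\sigma^2\bigr|+n|\hs^2-\sigma^2|\,.
\]
Take expectations, noting that $e$ has the law of $\sigma Z$ and that $\|e\|^2$ has mean $n\sigma^2$ and standard deviation $\sigma^2\sqrt{2n}$.
\end{proof}

\subsection{Proofs of Theorems \ref{shthm} and \ref{genthm}}\label{pf2}
Put $W:=1/K(Z)$. The next inequality, and the use of $\|x\|^2\le K(x)K^\circ(x)$ to obtain it, are from \cite{chatterjee15}. The identity that shortens its proof is a special case of Gaussian integration by parts \citep{stein81}.

\begin{lmm}\label{neg}
If $1\le k<n$, then $\|W\|_k\le m_k/(n-k)$.
\end{lmm}

\begin{proof}
The integral $\int_{\rr^n}K(x)^{-k}e^{-\tau\|x\|^2/2}dx$ is finite for $\tau>0$ because $k<n$, and by scaling it is a constant multiple of $\tau^{-(n-k)/2}$. Differentiating at $\tau=1$ gives the equality in
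\[
(n-k)\,\ee W^k=\ee(\|Z\|^2W^k)\le\ee(K^\circ(Z)W^{k-1})\le m_k\|W\|_k^{k-1}\,.
\]
The two inequalities are $\|Z\|^2\le K(Z)K^\circ(Z)$ and H\"older's inequality.
\end{proof}

The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{blm13} states that $\var f(Z)\le\ee\|\nabla f(Z)\|^2$ for continuously differentiable $f$. Iterating it is a standard way to get higher moments.

\begin{lmm}\label{four}
If $f:\rr^n\to\rr$ is $L$-Lipschitz, then $\|f(Z)-\ee f(Z)\|_4\le 3L/2$.
\end{lmm}

\begin{proof}
By mollifying and subtracting a constant, we may take $f$ smooth with $\ee f(Z)=0$. The Poincar\'e inequality for $f$ and for $f^2$ gives $\ee f(Z)^2\le L^2$ and $\var(f(Z)^2)\le4L^4$. Hence $\ee f(Z)^4\le5L^4\le(3L/2)^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shthm}]
Write $Y=\mu+\sigma Z'$ with $Z'\sim N_n(0,I_n)$. By the triangle inequality for $K$,
\[
|\hs-\sigma|=|K(Y)-\sigma K(Z)|\,W\le K(\mu)W+\sigma|K(Z')-K(Z)|\,W\,.
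\]
The norm $K(x)=\sup\{x\cdot v:K^\circ(v)\le1\}$ is $a$-Lipschitz. Since $K(Z')$ and $K(Z)$ have the same mean, Lemma \ref{four} gives $\|K(Z')-K(Z)\|_4\le3a$. By the Minkowski and Cauchy--Schwarz inequalities,
\[
\|\hs-\sigma\|_2\le K(\mu)\|W\|_2+3\sigma a\|W\|_4\,.
\]
Now apply Lemma \ref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
Theorem \ref{shthm} for $\TK$ says that $\|\hs-\sigma\|_2\le\sigma\delta$, so
\begin{equation}\label{sq}
\ee|\hs^2-\sigma^2|\le2\sigma\ee|\hs-\sigma|+\ee(\hs-\sigma)^2\le\sigma^2(2\delta+\delta^2)\,.
\end{equation}
Insert this in Theorem \ref{hsthm}.
\end{proof}

\subsection{Proof of Theorem \ref{regthm}}\label{pf3}
Since $\TX$ has rank $n$, the function $\TK$ is a norm, whose unit ball is the image under $\TX$ of the $\ell^1$ unit ball. Thus $\TK(X\beta_0)\le|\beta_0|_1$ and
\[
\TK^\circ(v)=|\TX^Tv|_\infty\ge\sqrt n\gamma|v|_\infty\ge\gamma\|v\|\,,
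\]
which gives $a\le1/\gamma$. Each of the $p+n$ coordinates of $\TX^TZ$ is a centered Gaussian with variance at most $n\gamma^2$, so its $L^q$ norm is at most $\gamma\sqrt{nq}$ for $q\ge2$. Bounding a maximum of $q$th powers by their sum, with the usual choice $q=2\log(p+n)\ge4$, we get
\[
\ee|X^TZ|_\infty\le m_4\le m_q\le(p+n)^{1/q}\gamma\sqrt{nq}=\sqrt{2e}\,\gamma n\lambda\le3\gamma n\lambda\,.
\]
As $m_2\le m_4$ and $n-4\ge n/2$, the quantity in \eqref{tudef}, with $\mu=X\beta_0$, satisfies $\delta\le6r+18\lambda$. Theorem \ref{shthm} now gives the bound for $\hs$.

Next apply Lemma \ref{key} with $K=|\cdot|_1$, $y=PY$, noise vector $P\ve$ and $\rho^2=k\hs^2$. Here $X^TP\ve=X^T\ve$, and $\|P\ve\|^2$ has mean $k\sigma^2$ and standard deviation $\sigma^2\sqrt{2k}$. Therefore
\[
\ee\|X\bh-X\beta_0\|^2\le4\sigma|\beta_0|_1\ee|X^TZ|_\infty+\sigma^2\sqrt{2k}+k\,\ee|\hs^2-\sigma^2|\,.
\]
By \eqref{sq} and $k\le n$, this is at most $n\sigma^2(12r+\lambda+2\delta+\delta^2)$. \qed

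\subsection{Proof of Theorem \ref{matthm}}\label{pf4}
Take $n=lm$ and $K=\TK=\|\cdot\|_*$. The dual norm is $\|\cdot\|_{\mathrm{op}}$, so $a=\min\{\sqrt l,\sqrt m\}$. Gordon's inequality states that $\ee\|Z\|_{\mathrm{op}}\le\sqrt l+\sqrt m$ \cite[Theorem 5.32]{vershynin12}. The operator norm is $1$-Lipschitz with respect to $\|\cdot\|_{\mathrm{HS}}$, so Lemma \ref{four} gives $m_2\le m_4\le2(\sqrt l+\sqrt m)$. Since $n-4\ge n/5$, it follows that $\delta\le10s+60/\sqrt{lm}$. The first term in Theorem \ref{genthm} is at most $4s$, and both claims follow from Theorems \ref{shthm} and \ref{genthm}. \qed

\subsection{Proof of inequality (\ref{printed})}\label{pf5}
Keep the notation of Theorem \ref{shthm}, and put $A:=\|W\|_2^2$ and $B:=\|W\|_4^2$. Write $K(Y)-\sigma K(Z)=\Delta+D$, where $\Delta$ is the mean of the left side. Then $|\Delta|\le K(\mu)$, and $\|D\|_4\le3\sigma a$ by Lemma \ref{four} applied to $z\mapsto K(\mu+\sigma z)$ and to $\sigma K$. Also $\var(W^2)=B^2-A^2\le2B(B-A)$. The Cauchy--Schwarz and AM--GM inequalities give
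\begin{align*}
\ee(\hs-\sigma)^2&=\Delta^2A+2\Delta\,\cov(D,W^2)+\ee(D^2W^2)\\
&\le\Delta^2A+6\sigma a|\Delta|\sqrt{2B(B-A)}+9\sigma^2a^2B\\
&\le K(\mu)^2\,\frac{A+B}2+45\sigma^2a^2B\,.
\end{align*}
By Lemma \ref{neg} and $45<32\sqrt2$, it remains to show that $(A+B)/2\le m_2^2/(n-2)^2$.

Let $\Theta:=Z/\|Z\|$, which is uniform on the sphere and independent of $\|Z\|$. Urysohn's inequality \cite[Chapter 1]{pisier89}, written in polar coordinates for the unit ball of $K$, states that $\|1/K(\Theta)\|_n\le\ee K^\circ(\Theta)$. The right side is at most $\|K^\circ(\Theta)\|_2=m_2/\sqrt n$. Since $\ee\|Z\|^{-2}=1/(n-2)$ and $\ee\|Z\|^{-4}=1/((n-2)(n-4))$, we obtain
\[
A\le\frac{m_2^2}{n(n-2)}\,,\qquad B\le\frac{m_2^2}{n(n-2)}\sqrt{\frac{n-2}{n-4}}\,.
\]
For $n\ge5$ the square root is at most $1+1/(n-4)\le1+4/(n-2)$. Averaging the two bounds gives $m_2^2/(n-2)^2$, as required. \qed

\end{document}
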